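\documentclass[prd,nofootinbib,notitlepage,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\e}{\epsilon}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Os}{\mathcal{O}_*}
\newcommand{\Ret}{\mathcal{R}}
\newcommand{\Her}{\mathcal{H}}
\newcommand{\Loc}{\mathcal{G}}
\newcommand{\ta}{\hat\tau}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}
\title{Second-order perturbation theory on large scales:\\
a uniform solution for generic and resonant orbits in Kerr spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At second order in self-force theory, the multiscale expansion of an inspiral's field contains infrared divergences, which signal a dependence on the system's past. Existing treatments of them are formal and divide the field into rapidly oscillating and quasistationary modes. That division fails at orbital resonances.

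I take the nonlinear scalar model in which these divergences were first analyzed, place it in Kerr spacetime, and write its retarded field as an explicit hereditary integral plus a function of the instantaneous orbital state. For a smooth charge on a prescribed bound orbit that evolves at a rate $\e$, I prove that the error is of order $\e^{3-\gamma}/(1+\sqrt\e\,r)$ for every $\gamma>0$. The bound holds from the horizon to null infinity, at all times, and through any number of resonances. I also show that the hereditary part of the force is at most of order $\e^{5/2}$, that it reaches this order at resonances, and what its coefficient is there.
\end{abstract}

\maketitle

\section{Introduction}
Waveform models for extreme-mass-ratio inspirals must include effects of second order in the mass ratio $\e$~\cite{HF08}. The established way to compute them is a multiscale expansion, which treats the field as a function of the binary's instantaneous state and so permits calculations in the frequency domain~\cite{Pound15,MP21,MP25,Lewis25}. For quasicircular orbits, it has delivered second-order binding energies and waveforms~\cite{PWWM20,Wardell23}.

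The premise of that expansion is not exactly true. Outgoing radiation acts as a second-order source that decays only as $1/r^2$, and the field of this source retains a record of the whole inspiral. If the record is ignored, the retarded integral diverges. Pound~\cite{Pound15} analyzed this problem for a quasicircular orbit in a flat-space scalar model. By matching to the post-Minkowskian solution of Blanchet and Damour~\cite{BD86,BD88}, he found that the near-zone field contains a single hereditary term, which lies in the monopole and exerts no second-order force. His approximation is second-order accurate only in the near zone.

Much has been added since. An analogous matching has been used at the horizon~\cite{PWWM20,MP21}. Cunningham et al.~\cite{Cunningham24} carried out the far-zone matching in gravity, obtaining the hereditary terms of a quasicircular inspiral for $r\ll1/\e$ and $r\gg1/\e$ and relating them to gravitational-wave memory. Spiers, Pound, and Moxon~\cite{SPM26} showed how a Bondi--Sachs gauge avoids the divergences and absorbs the memory into a slowly evolving supertranslation, a method now in numerical use~\cite{Leather26a,Leather26b}. Related divergences still obstruct the definition of a conservative sector for bound orbits~\cite{BFH26}.

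To my knowledge, none of these analyses bounds its error, and none follows the infrared behavior of a mode whose frequency passes through zero. The second limitation is serious. A generic orbit has several frequencies $\Omega$, and its field contains all integer combinations $k\cdot\Omega$. The resonances $k\cdot\Omega=0$ are dense in parameter space, and realistic inspirals cross low-order ones~\cite{FH12,RH14}. As we will see, the infrared divergence can recur at each of them.

In this paper I remove both limitations for Pound's model, while extending it to a Kerr background and to arbitrary slowly evolving bound orbits. The main result, Eq.~\eqref{main}, is an approximation that is second-order accurate at every radius, including in the waveform. It requires no nonresonance condition and no truncation in multipoles. A second result, Eq.~\eqref{half}, is that the absence of a hereditary force at second order survives resonances, but that a new force of order $\e^{5/2}$ appears at them. I treat the charge as smooth and its orbit as given; Sec.~\ref{gravity} discusses these restrictions.

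The method is to perform the matching for a short pulse of source, a problem in which $\e$ does not appear, and then add pulses. Hereditary effects thereby become late-time tails, for which rigorous tools exist. I rely on two theorems of Hintz~\cite{Hintz22}, and I adapt his iteration of static solutions and the alternation between near- and far-zone estimates used in Refs.~\cite{MTT12,LO24}. The flat-space response to a $1/r^2$ source is classical~\cite{BD88,WW96,LS23}, and leading-order tails of power-law sources in Kerr have been calculated mode by mode~\cite{LW26}. What is needed here, in addition, is the subleading tail with a remainder controlled at all radii.

Section~\ref{model} sets out the model and states the main result. Section~\ref{pulse} finds the field of a pulse, and Sec.~\ref{multiscale} assembles the inspiral. Section~\ref{resonances} examines the near zone and resonances, and Sec.~\ref{gravity} turns to gravity. Two technical derivations are placed in appendices. Throughout, an overdot is a time derivative, $\av{\cdot}$ is an average over the unit sphere, and $\chi(y)$ is a fixed smooth step, equal to $0$ for $y\leq1$ and to $1$ for $y\geq2$.

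\section{The toy model in Kerr spacetime}\label{model}

\subsection{Field equations}
The background is either Kerr, with $|a|<M$, or Minkowski, with $M=a=0$. I choose the unit of length so that $M\leq1/4$. The field is $\varphi=\e\varphi_1+\e^2\varphi_2$, where $\varphi_n$ are the retarded solutions of
\beq\label{fieldeqs}
\Box\varphi_1=-4\pi\rho,\qquad
\Box\varphi_2=(g^{\alpha\beta}+2\xi^\alpha\xi^\beta)\nabla_\alpha\varphi_1\nabla_\beta\varphi_1 .
\eeq
Here $\xi=\partial_t$. In flat spacetime the coupling tensor is ${\rm diag}(1,1,1,1)$, as in Ref.~\cite{Pound15}. Let $\Ret$ be the retarded inverse of $\Box$. Since $\Box(\varphi_1^2/2)=\nabla^\alpha\varphi_1\nabla_\alpha\varphi_1-4\pi\rho\varphi_1$, we have
\beq\label{S2}
\varphi_2=\tfrac12\varphi_1^2+\Ret S_2,\qquad S_2:=2\dot\varphi_1^2+4\pi\rho\varphi_1 .
\eeq

I use coordinates $(\tau,x^i=rn^i)$ on the region $r\geq M$, which contains the future horizon. For $r\geq1$ the spatial coordinates are Boyer--Lindquist, and
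\beq
\tau=u-\frac{a^2\sin^2\theta}{2r},\qquad u=t-r_*,\qquad \frac{dr_*}{dr}=\frac{r^2+a^2}{\Delta},
\eeq
with the usual $\Delta=r^2-2Mr+a^2$ and $\Sigma=r^2+a^2\cos^2\theta$. For $r<1$ they are continued in any smooth, horizon-regular way that keeps $\xi=\partial_\tau$. In terms of $u$,
\beq\label{Kerr-box}
\Sigma\,\Box=\partial_r\Delta\partial_r+\nabla_S^2-\frac{a^2}{\Delta}\partial_\phi^2
-\left[2(r^2+a^2)\partial_r+2r+\frac{4Mar}{\Delta}\partial_\phi\right]\partial_u+a^2\sin^2\theta\,\partial_u^2,
\eeq
where $\nabla_S^2$ is the Laplacian on the unit sphere. The change from $u$ to $\tau$ cancels the last term up to order $1/r^2$. Hence, for $r\geq1$,
\beq\label{split}
\Box=\Box_\eta+V+V',\qquad
\Box_\eta=\nabla^2-\frac2r\partial_\tau\partial_r r,\qquad
V=-\frac{2M}{r^2}\partial_r r\partial_r,\qquad
V'=\frac{D^2}{r^4}+\frac{D\partial_\tau}{r^3}+\frac{D^0\partial_\tau^2}{r^4}.
\eeq
Here $\Box_\eta$ is the flat wave operator in retarded coordinates. The symbol $D^j$ stands for an operator of order at most $j$ in $r\partial_r$ and the rotation generators, with coefficients smooth in $(1/r,n^i)$. At all radii, I also write $\Box=L_0+L_1\partial_\tau+L_2\partial_\tau^2$, with purely spatial operators $L_n$.

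\subsection{Order symbols and decay estimates}\label{inputs}
The statement $f=\O(m)$ means that $f$ and all its derivatives $\partial_\tau^iD^jf$ are bounded by constants times $m$.\footnote{If $M=0$, then near the origin $D$ is a Cartesian derivative, and $r$ in any bound is read as $\max(r,1)$.} The stronger statement $f=\Os(m)$ means the same with $\partial_\tau$ replaced by $\ta\partial_\tau$, where $\ta=\sqrt{1+\tau^2}$. For a kernel that depends on a delay $s$, the corresponding derivative is $s\partial_s$. An exponent $p+$ (or $p-$) means that the bound holds with $p+\gamma$ (or $p-\gamma$) for every $\gamma>0$. Constants, including those implied by $\lesssim$, never depend on $\e$.

A \emph{pulse} is a smooth source supported in $|\tau|\leq1$. Its retarded field vanishes before a fixed time. I take two results from Ref.~\cite{Hintz22}:\footnote{For (i), see Secs.~2 and 4 of that reference, or the summary in Sec.~3 of Ref.~\cite{LX24}. For (ii), see its Theorems 3.9 and 4.5. Its time function differs from $\tau$ by a smooth, bounded function of $(1/r,n^i)$, which affects neither statement. For $M=0$, both follow from the explicit Green's functions.}
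\begin{enumerate}
\item[(i)] If $S(x)=\O(r^{-2-\alpha})$ with $0<\alpha<1$, then $L_0w=S$ has a unique smooth decaying solution, and $w=\O(r^{-\alpha+})$.
\item[(ii)] (Price's law.) If $S=\O(r^{-4-\alpha})$ is a pulse and $\alpha>0$, then $\Ret S=\Os[\ta^{-2}(\ta+r)^{-1}]$.
\end{enumerate}
In Appendix~\ref{decay} I derive from them an estimate for more slowly decaying sources:
\begin{enumerate}
\item[(iii)] If $S=\Os[r^{-2}\ta^{-1}(\ta+r)^{-\alpha}]$ with $0<\alpha<2$, and $S$ vanishes before a fixed time, then $\Ret S=\Os[\ta^{-\alpha+}(\ta+r)^{-1}]$.
\end{enumerate}
All three concern linear maps between Fr\'echet spaces. By the closed graph theorem, each constant in a conclusion is therefore bounded by a multiple of the sum of finitely many constants in the hypothesis. The same is true of the linear estimates derived below, so they can be summed over families of pulses.

\subsection{Orbits and their snapshots}
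The orbit is described by angles $\psi$ on a torus of any dimension and by slowly varying parameters $J$. They obey equations of the perturbed action-angle form~\cite{HF08}
\beq\label{orbit}
\dot\psi=\Omega(J)+\e f(\psi,J)+\O(\e^2),\qquad \dot J=\e F(\psi,J)+\O(\e^2),
\eeq
where the remainders may be arbitrary functions of time. The charge density is $\rho=\varrho(\psi(\tau),J(\tau),x)$. I assume that $\Omega$, $f$, $F$, and $\varrho$ are bounded with all their derivatives, and that $\varrho$ is supported in a fixed compact region outside the horizon. Following Ref.~\cite{BD86}, I exclude activity in the infinite past: $\rho$ vanishes before some time. This can be arranged by counting $\e\tau$ among the $J$'s and including a factor $\chi(\e\tau)$ in $\varrho$. The main result is uniform in the time elapsed since then.

Because the background is stationary, we may place the time of interest at $\tau=0$. Let $(\psi,J)$ be the state at that time. Expanding the motion in $\e$ at fixed $\tau$, in the manner of Gralla and Wald~\cite{GW08}, defines the \emph{snapshot} densities
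\beq
\breve\rho_0=\varrho,\qquad
\breve\rho_1=(\breve\psi\cdot\partial_\psi+\breve J\cdot\partial_J)\varrho,\qquad
\breve J=\int_0^\tau\! F\,d\tau',\qquad
\breve\psi=\int_0^\tau\!(\breve J\cdot\partial_J\Omega+f)\,d\tau',
\eeq
with all functions evaluated on the unperturbed orbit $(\psi+\Omega\tau,J)$. These depend only on the present state, and $\breve\rho_1=\O(\ta^2)$.

Integrating Eq.~\eqref{orbit} shows that the parameters and angles depart from the unperturbed orbit by $\O(\e\ta)$ and $\O(\e\ta^2)$. Substituting these bounds back in shows that the departures equal $\e\breve J+\O(\e^2\ta^3)$ and $\e\breve\psi+\O(\e^2\ta^4)$. Each time derivative of $\rho$ is, up to $\O(\e^2)$, another smooth function on phase space. Using Taylor's theorem when $\e\ta^2\leq1$, and boundedness otherwise, we obtain
\beq\label{snap}
\rho-\breve\rho_0=\O(\mu_{\ta}),\qquad
\rho-\breve\rho_0-\e\breve\rho_1=\O(\e\ta^2\mu_{\ta}),\qquad
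\mu_j:=\min(1,\e j^2).
\eeq

\subsection{Scales in the problem and the main result}
Equation~\eqref{snap} identifies a scale between the orbital period and the radiation-reaction time $1/\e$. This is the dephasing time $\e^{-1/2}$, after which a snapshot says nothing about the true source. A rapidly oscillating mode is insensitive to times that far back, but a resonant mode is not. The aim is therefore to treat exactly that part of the field which remembers beyond $\e^{-1/2}$, and to compute the rest from a snapshot.

The outcome is the following. For every $\gamma>0$, there is a constant $c_\gamma$ such that at all times, for all $r\geq M$, and for all $0<\e\leq1$,
\beq\label{main}
\boxed{\ \left|\varphi-\varphi^\infty-\e\tilde\varphi_1(\psi,J,x)-\e^2\tilde\varphi_2(\psi,J,x)\right|
\leq c_\gamma\frac{\e^{3-\gamma}}{1+\sqrt\e\,r}\ }
\eeq
The hereditary field $\varphi^\infty$ is given by Eq.~\eqref{phi-infty}. It generalizes Pound's ``puncture at infinity,'' and its kernel is elementary. The functions $\tilde\varphi_n$, given by Eq.~\eqref{tilde}, are independent of $\e$ and are evaluated on the state at time $\tau$. They are bounded by a constant times $1/r$ throughout phase space, resonant tori included. Each derivative $\partial_\tau^iD^j(\varphi-\varphi^\infty)$ has an expansion of the same form, with the same error.

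In the near zone the error is nearly of third order. At null infinity it is $\e^{5/2-\gamma}/r$, which is smaller than the second-order waveform.

\section{Matching for a single pulse}\label{pulse}
The sources we will meet have the form
\beq\label{class}
S=\chi(r)\left[\frac{A(\tau,n)}{r^2}+\frac{B(\tau,n)+C(\tau,n)\ln r}{r^3}\right]+S_4,
\qquad A,B,C=\O(1),\quad S_4=\O(r^{-4+}).
\eeq
I write $A_0=\av{A}$, $A_i=\av{An_i}$, $B_0=\av{B}$, and $C_0=\av{C}$. A \emph{kernel} $K(s,x)$ will be a linear functional of $A$, $B$, and $C$. In an integral $\int_0^\infty K\,ds$, these coefficients are always evaluated at time $\tau-s$. In this section $S$ is a pulse.

\subsection{Far-zone solution}
In the flat retarded integral, replace the radius of the source point by the delay $s=|x-x'|+r'-r$. This gives the known representation~\cite{WW96}
\beq\label{flat}
\Box_\eta^{-1}S=-\int_0^\infty\!ds\av{\frac{r'^2S(\tau-s,r'n')}{s+r-x\cdot n'}},\qquad
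r'=\frac{s(s+2r)}{2(s+r-x\cdot n')},
\eeq
where the average is over $n'$. If $|S|\leq m(\tau,r)$, then using $r'$ in place of the polar angle yields
\beq\label{flat-bound}
r\,|\Box_\eta^{-1}S|\leq\frac12\int_0^\infty\!ds\int_{s/2}^{s/2+r}\!r'\,m(\tau-s,r')\,dr' .
\eeq

\subsubsection{Flat-space terms}
According to Eq.~\eqref{flat}, the $1/r^2$ and $1/r^3$ terms of the source have the kernels
\beq
K_0=-\av{\frac{A(n')}{s+r-x\cdot n'}},\qquad
K_2=-\frac{2\av{B(n')+C(n')\ln r'}}{s(s+2r)} .
\eeq
A rotation of $x$ can be transferred to $A$, $B$, and $C$, while $s\partial_s$ and $r\partial_r$ only insert bounded factors. Hence
\beq\label{K-bounds}
K_0=\Os\!\left[\frac{\ln(2+r/s)}{s+r}\right]\quad(s>0),\qquad
K_2=\Os\!\left[\frac{s^{-1+}}{s+r}\right]\quad(s\geq1).
\eeq

The field $\Psi_0=\int_0^\infty K_0\,ds$ satisfies $\Box_\eta\Psi_0=A/r^2$. Let $\Psi_2=\Box_\eta^{-1}[\chi(r)(B+C\ln r)/r^3]$. Since $r'\geq s/2$, its kernel is exactly $K_2$ once $s\geq4$. Therefore
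\beq
\Lambda:=\Psi_2-\int_0^\infty\chi(s)K_2\,ds
\eeq
vanishes outside a bounded interval of time. Equation~\eqref{flat-bound} shows that $\Lambda=\O(1/r)$; the bounds on its derivatives follow by commuting $\Box_\eta$ with $\partial_\tau$, the rotations, and $\tau\partial_\tau+r\partial_r$.

\subsubsection{Correction due to the mass}
We also need the first effect of $V$ on $\Psi_0$. It can be written in closed form for all multipoles at once. Define
\beq\label{K1}
K_1=\partial_s(\beta K_0),\qquad \beta=y-2\ln(1+y/2),\qquad y=s/r .
\eeq
For $s>0$, and with $s$ playing the role of $\tau$, $K_0$ is a superposition of plane waves and is homogeneous of degree $-1$. That is, $\Box_\eta K_0=0$ and $(s\partial_s+r\partial_r+1)K_0=0$. With $\beta'=y/(2+y)$, these facts give
\begin{align}
\Box_\eta\beta&=\frac{y(2+y)\beta''}{r^2}=\frac{2\beta'}{r^2},\\
\eta^{\mu\nu}\partial_\mu\beta\,\partial_\nu K_0&=\frac{\beta'}{r}\left[y\,\partial_sK_0-(1+y)\partial_rK_0\right]
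=-\frac yr\partial_rK_0-\frac{\beta'}{r^2}K_0 .
\end{align}
It follows that $\Box_\eta(\beta K_0)=-2sr^{-2}\partial_rK_0$. Differentiating with respect to $s$, and using $\partial_s(sK_0)=-r\partial_rK_0$, we find $M\Box_\eta K_1=-VK_0$.

For $s\leq r$ we have $\beta=\Os(y^2)$, and so $K_1=\Os[sr^{-3}\ln(2+r/s)]$. In particular, $K_1$ vanishes at $s=0$, and no boundary term arises when $\Box_\eta$ acts on $\Psi_1=\int_0^\infty K_1\,ds$. We conclude that
\beq\label{mass}
M\Box_\eta\Psi_1=-V\Psi_0 .
\eeq

\subsection{Near-zone solution}
For $1\leq r\leq s$, expanding the kernels in $r/s$ gives
\begin{align}
K_0&=-\frac{A_0}{s}+\frac{A_0r-A_ix^i}{s^2}+\Os(r^2s^{-3}),\nonumber\\
K_1&=\frac{A_0[1-2\ln(s/2r)]+A_in^i}{s^2}+\Os(rs^{-3+}),\label{expansions}\\
K_2&=-\frac{2[B_0+C_0\ln(s/2)]}{s^2}+\Os(rs^{-3+}).\nonumber
\end{align}
The $1/s^2$ term of $K_0+MK_1$ depends on position through $r+M+2M\ln2r$ and $(r-M)n^i$. These combinations continue inward as the harmonic coordinates of Cook and Scheel~\cite{CS97},
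\beq
X^0=v-r-2M\ln(r-r_-)+{\rm const},\qquad
X^1+iX^2=(r-M+ia)e^{i\phi_{\rm in}}\sin\theta,\qquad X^3=(r-M)\cos\theta .
\eeq
Here $v=t+r_*$, $\phi_{\rm in}=\phi-\int_r^\infty a\,dr/\Delta$, and $r_-=M-\sqrt{M^2-a^2}$. The $X^I$ are smooth across the future horizon and satisfy $\Box X^I=0$. I choose the constant so that
\beq
Z(x):=X^0-\tau=r+M+2M\ln2r+\O(1/r).
\eeq
We also have $X^i=(r-M)n^i+\O(1/r)$.

The near-zone kernel is then
\beq\label{Knear}
K_{\rm near}=-\frac{A_0}{s}+\frac{1}{s^2}\left[A_0(Z-2M\ln s)-A_iX^i-2B_0-2C_0\ln\frac s2\right].
\eeq
In $\Box K_{\rm near}$, the coefficient of $1/s^2$ is $A_0\Box(\tau+Z)-A_i\Box X^i=0$. Hence $\Box K_{\rm near}=\Os(s^{-3+})$ at bounded $r$.

\subsection{The composite solution and its error}\label{composite}
The two solutions combine into
\begin{align}
\mathcal K&=\chi(r)\left[K_0+MK_1+\chi(s)K_2+K_3\right]+[1-\chi(r)]\,\chi(s)K_{\rm near},\label{K}\\
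K_3&=\frac{W}{(s+2r)^2},\qquad W=A_0(Z-r-M-2M\ln2r)-A_i[X^i-(r-M)n^i]=\O(1/r).
\end{align}
By Eq.~\eqref{expansions}, $\mathcal K=K_{\rm near}+\Os(s^{-3+})$ at bounded $r$ and large $s$. I define the hereditary operator and its complement by
\beq
\Her S=\int_0^\infty\mathcal K\,ds,\qquad \Loc=\Ret-\Her .
\eeq
The central estimate of this paper is that for every pulse of the form~\eqref{class},
\beq\label{G-bound}
\Loc S=\Os\!\left[\ta^{-2+}(\ta+r)^{-1}\right].
\eeq

To prove it, let $U=\Her S+\chi(r)\Lambda$. Because $U$ vanishes at early times, $\Loc S=\chi\Lambda-\Ret(\Box U-S)$. The first term obeys Eq.~\eqref{G-bound}. By estimate (iii), so does the second if
\beq\label{target}
\Box U-S=\Os\!\left[r^{-2}\ta^{-1}(\ta+r)^{-2+}\right].
\eeq
This is automatic where $\tau$ and $r$ are both bounded. For $r\geq2$ we have $U=\Psi_0+M\Psi_1+\Psi_2+\Psi_3$, with $\Psi_3=\int_0^\infty K_3\,ds$, and Eqs.~\eqref{split} and \eqref{mass} give
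\beq\label{residual}
\Box U-S=V(M\Psi_1+\Psi_2)+V'(\Psi_0+M\Psi_1+\Psi_2)+\Box\Psi_3-S_4 .
\eeq

First take $r\geq\ta$. There
\beq
\Psi_0=\Os(r^{-1+}),\qquad \Psi_1,\Psi_2=\Os(r^{-1+}\ta^{-1}),\qquad \Psi_3=\Os(r^{-3}).
\eeq
The operators $V$, $V'$, and $\Box$ multiply such bounds by $r^{-3}$, $r^{-3}\ta^{-1}$, and $r^{-1}\ta^{-1}$, respectively. Every term in Eq.~\eqref{residual} is thus $\Os(r^{-4+}\ta^{-1})$, as required.

Next take $r\leq\tau$, with $\tau$ large. The source then vanishes and $|s-\tau|\leq1$, so we must show $\Box\mathcal K=\Os(r^{-2}s^{-3+})$. At bounded $r$, this follows from the corresponding property of $K_{\rm near}$. For $r\geq2$, $\Box\mathcal K$ is given by Eq.~\eqref{residual} with $\Psi_n\to K_n$ and $S_4\to0$. Insert the expansions~\eqref{expansions}, along with $K_3=W/s^2+\Os(s^{-3})$. Both $V$ and the time-independent part of $V'$ annihilate functions of $s$ alone, since $L_0$ and $\nabla^2$ do. No terms proportional to $s^{-1}$ or $s^{-2}\ln s$ can therefore appear, and counting powers in Eq.~\eqref{split} leaves
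\beq
\Box\mathcal K=s^{-2}Y(x)+\Os(r^{-2}s^{-3+})
\eeq
for some function $Y$. But we already know that $\Box\mathcal K=\Os(s^{-3+})$ at each fixed $x$. Hence $Y=0$, which completes the proof of Eqs.~\eqref{target} and \eqref{G-bound}.

The bound~\eqref{G-bound} is integrable in time. By summing over pulses, we can therefore apply $\Loc$ to sources of the form~\eqref{class} that extend into the infinite past, always obtaining a field that is $\O(1/r)$. For a source $\propto e^{-i\omega\tau}$, the result is the ordinary outgoing solution minus $\Her S$, each defined as a limit from ${\rm Im}\,\omega>0$, and it is continuous at $\omega=0$. Meanwhile, the first term in Eq.~\eqref{Knear} makes $\Her S=A_0\ln|\omega|+\O(1)$ at bounded $r$ as $\omega\to0$. The ordinary frequency-domain solution thus diverges at every resonance whose harmonic has $A_0\neq0$. All of these divergences are contained in $\Her$.

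\subsection{The first-order field}\label{first-pulse}
On a curved background, $\varphi_1$ has a tail of its own, and we will need it to one more order in $\e$ than $\varphi_2$. Hintz's iteration~\cite{Hintz22} reduces this to the problem just solved. At each time, use (i) to solve
\beq\label{static}
L_0w_0=-4\pi\rho,\qquad L_0w_1=-L_1w_0,
\eeq
and define $S_1=-(L_1w_1+L_2w_0+L_2\dot w_1)$. Then $\Box(w_0+\dot w_1)=-4\pi\rho-\ddot S_1$, so that
\beq
\varphi_1=w_0+\dot w_1+\Ret\ddot S_1 .
\eeq
Appendix~\ref{large-r} shows that $w_0=\O(1/r)$, that $w_1=2MQ\,r^{-1}\ln r+\O(1/r)$ at large $r$, and that $S_1$ has the form~\eqref{class} with
\beq\label{S1-coeffs}
A=4MQ,\qquad C_0=-4M^2Q,\qquad Q(\tau):=\int\rho\,\Sigma\sin\theta\,dr\,d\theta\,d\phi .
\eeq
Define $\Loc_1$ by
\beq\label{G1}
\varphi_1=\Her\ddot S_1+2M\dot Q\,\chi(r)\frac{\ln r}{r}+\Loc_1\rho .
\eeq
If $\rho$ is a pulse, then so is $S_1$, and two time derivatives of Eq.~\eqref{G-bound} give
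\beq\label{G1-bound}
\Loc_1\rho=\Os\!\left[\ta^{-4+}(\ta+r)^{-1}\right].
\eeq

These formulas provide a check on $\mathcal K$. Take a pulse with $\int Q\,d\tau=1$. At fixed $r$, Eq.~\eqref{Knear} gives the tail $-8M/\tau^3$, and the $\tau^{-4}\ln\tau$ terms from $A_0$ and $C_0$ cancel. The radiation field $\Phi:=\lim_{r\to\infty}r\varphi_1$ is $-2M\tau^{-2}+8M^2\tau^{-3}\ln\tau+\O(\tau^{-3})$. This agrees with the known leading tail~\cite{Hintz22} and with the known pattern of its logarithmic corrections~\cite{AAG19,Casals26}.

To build $S_2$, we also need $\dot\varphi_1$ at large $r$. Appendix~\ref{large-r} shows that when $\rho$ is a pulse,
\beq\label{news}
\dot\varphi_1=\chi(r)\left[\frac{\dot\Phi}{r}-\frac{\nabla_S^2\Phi}{2r^2}\right]+N,\qquad
\dot\Phi,\ \nabla_S^2\Phi=\Os(\ta^{-3+}),\qquad
N=\Os\!\left[\frac{\ta^{-1+}}{r(\ta+r)^2}\right].
\eeq

\section{Uniform multiscale expansion}\label{multiscale}
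I now return to the inspiral. Use a smooth, translation-invariant partition of unity to divide each source into pulses centered at integer delays $j$. The finitely many pulses with $j\leq1$ that can affect $\tau=0$ are all counted as $j=1$. Every error will be reduced to the sum
\beq\label{sum}
\sum_{j\geq1}\frac{\mu_j\,j^{-2+}}{j+r}\lesssim\mathcal E:=\frac{\e^{1-}}{1+\sqrt\e\,r}.
\eeq
To verify this bound, split the sum at $j=\e^{-1/2}$. Replacing $j+r$ by $j$ bounds both parts by $\e^{1-}$, and replacing it by $r$ bounds both by $\e^{1/2-}/r$.

\subsection{First-order solution}
By Eq.~\eqref{G1-bound}, the sums that define $\Loc_1\breve\rho_0$ and $\Loc_1\breve\rho_1$ converge, despite the quadratic growth of $\breve\rho_1$. At $\tau=0$, both are $\O(1/r)$. By Eq.~\eqref{snap}, the $j$th pulse of $\rho-\breve\rho_0-\e\breve\rho_1$ has size $\e j^2\mu_j$. Equations~\eqref{G1-bound} and \eqref{sum} then imply
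\beq\label{first}
\left|\Loc_1\rho-\Loc_1\breve\rho_0-\e\,\Loc_1\breve\rho_1\right|_{\tau=0}\lesssim\e\,\mathcal E .
\eeq

\subsection{Second-order solution}
Let $\breve\varphi_1$ be the retarded field of $\breve\rho_0$. It is the usual first-order field of a multiperiodic orbit, and its sum over pulses converges by (ii). Let $\breve S_2$ be the source~\eqref{S2} built from $\breve\varphi_1$ and $\breve\rho_0$. In this subsection, $\delta$ denotes an exact quantity minus its snapshot counterpart.

Summing Eq.~\eqref{news} over pulses shows that $\dot\Phi$ and $\nabla_S^2\Phi$ are $\O(1)$ and that $N=\O(r^{-3+})$. Hence $S_2$ has the form~\eqref{class}, uniformly in time, with
\beq\label{S2-coeffs}
A=2\dot\Phi^2,\qquad B=-2\dot\Phi\,\nabla_S^2\Phi,\qquad C=0 .
\eeq
The same is true of $\breve S_2$, so that $\Loc\breve S_2$ is well defined.

We must now compare the two sources. At delay $j$, the field $\delta\varphi_1$ is generated by the pulses of $\delta\rho$ at delays $j+i$, whose sizes are $\mu_{j+i}\leq2(\mu_j+\mu_i)$. Using Eq.~\eqref{news}, together with $\sum_i\mu_i\,i^{-3+}\lesssim\e^{1-}$ and $\mu_j\geq\e$, we find that at delay $j$,
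\beq\label{dPhi}
\delta\dot\Phi,\ \nabla_S^2\delta\Phi=\O(\e^{0-}\mu_j),\qquad
\delta N=\O(\mu_jr^{-3+}+\e^{1-}r^{-1}).
\eeq
By (ii), $\delta\varphi_1$ satisfies the first of these bounds on the support of $\varrho$. It follows that
\beq\label{dS}
\delta A,\ \delta B=\O(\e^{0-}\mu_j),\qquad
\delta S_4=\O(\e^{0-}\mu_jr^{-4+}+\e^{1-}r^{-2}).
\eeq

I claim that the $j$th pulse of $\delta S_2$ contributes at most a constant times
\beq\label{each}
\e^{0-}\mu_j\,j^{-2+}(j+r)^{-1}
\eeq
to $\Loc\,\delta S_2$ at $\tau=0$. If $j\geq\e^{-1/2}$, then $\mu_j=1$, and this follows by applying Eq.~\eqref{G-bound} to $S_2$ and $\breve S_2$ separately.

If $j<\e^{-1/2}$, then $\mu_j=\e j^2$. The last term in Eq.~\eqref{dS} decays too slowly for Eq.~\eqref{G-bound} to exploit its smallness, so I separate off the outer piece $\chi(r/j)\delta S_4$. The rest of $\delta S_4$ is supported in $r\leq2j$, where $\e r^{-2}\leq4\mu_jr^{-4}$. Together with the $\delta A$ and $\delta B$ terms, it forms a source~\eqref{class} of size $\e^{0-}\mu_j$, and Eq.~\eqref{G-bound} gives the bound~\eqref{each}.

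The outer piece is supported in $r\geq j$, where Eq.~\eqref{dS} makes it $\O(\e^{1-}r^{-2+})$. It is also $\O(r^{-4+})$. A weighted geometric mean of these two bounds shows it to be $\O(\e^{1-2\alpha}r^{-2-\alpha})$ for any small $\alpha>0$. On this piece $\Her$ vanishes, and (iii) bounds its retarded field by $\e^{1-2\alpha}/(j+r)$. Since $\e=\mu_jj^{-2}$ and $\alpha$ is arbitrarily small, this again has the form~\eqref{each}.

Summing over $j$ yields $|\Loc\,\delta S_2|_{\tau=0}\lesssim\mathcal E$. Similarly, (ii) and Eq.~\eqref{sum} give $|\delta\varphi_1|_{\tau=0}\lesssim\mathcal E$, while $\varphi_1$ and $\breve\varphi_1$ are bounded. From Eq.~\eqref{S2} we conclude that
\beq\label{second}
\left|\varphi_2-\Her S_2-\tfrac12\breve\varphi_1^2-\Loc\breve S_2\right|_{\tau=0}\lesssim\mathcal E .
\eeq

\subsection{Combining the two orders}
Equations~\eqref{G1}, \eqref{first}, and \eqref{second} establish the main result~\eqref{main}, with
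\begin{gather}
\varphi^\infty=\e\left[\Her\ddot S_1+2M\dot Q\,\chi(r)\frac{\ln r}{r}\right]+\e^2\Her S_2,\label{phi-infty}\\
\tilde\varphi_1=\Loc_1\breve\rho_0\big|_{\tau=0},\qquad
\tilde\varphi_2=\left[\Loc_1\breve\rho_1+\tfrac12\breve\varphi_1^2+\Loc\breve S_2\right]_{\tau=0}.\label{tilde}
\end{gather}
Every estimate used holds equally for derivatives. Their expansions are obtained by differentiating the snapshot fields before setting $\tau=0$. At no point have we divided by a frequency, which is why the result is indifferent to resonances, whether transient or sustained.

A calculation based on this result would proceed as follows.
\begin{enumerate}
\item Across phase space, solve the static equations~\eqref{static} and read off the coefficients $A$, $B$, and $C$ of $S_1$.
\item Across phase space, compute the snapshot fields~\eqref{tilde}. These involve only unperturbed orbits and contain no infrared divergence.
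\item Along the inspiral, assemble $\varphi_1$ from Eqs.~\eqref{G1} and \eqref{first}, and extract $\Phi$.
\item Form the coefficients~\eqref{S2-coeffs}, integrate them against the kernel~\eqref{K}, and add the pieces in Eq.~\eqref{main}.
\end{enumerate}
Equation~\eqref{phi-infty} contains the exact $\Phi$, whereas step 3 supplies $\dot\Phi$ and $\nabla_S^2\Phi$ with errors $\e^{3/2-}$. The full kernel $\mathcal K$ obeys the first bound in Eq.~\eqref{K-bounds}. Integrating that bound over an inspiral of duration $\sim1/\e$ shows that this substitution enlarges the error in Eq.~\eqref{main} by at most a factor of order $\ln(2+\e r)$. The logarithm reflects the $r^{-1}\ln r$ falloff of the exact field $\varphi_2$.

\section{The near zone and resonances}\label{resonances}

\subsection{Quasistationary modes}
To recover the result of Ref.~\cite{Pound15}, set $M=0$ and consider a slowly varying coefficient $A=\tilde A(\e\tau)Y_{\ell m}$. Then $K_0=-A\,\mathsf Q_\ell(1+s/r)/r$, where $\mathsf Q_\ell$ is the Legendre function of the second kind. For $\ell>0$ this is integrable in $s$, and $\Psi_0\to-A/[\ell(\ell+1)]$ as $\e\to0$ at fixed $r$ and $\e\tau$. For $\ell=0$, an integration by parts gives
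\beq
\Psi_0=\left[(\ln2\e r-1)\tilde A(\e\tau)-\int_0^\infty\!\tilde A'(\e\tau-\tilde s)\ln\tilde s\,d\tilde s\right]Y_{00}+o(1).
\eeq
These are Pound's formulas,\footnote{The October 2015 preprint has $\ln(2r/\e)$ in place of $\ln2\e r$, owing to a sign in the change of variable $\tilde s=\e s$. The sign here is the one required by Eq.~\eqref{flat}, which makes the field of a positive source negative. The difference does not affect the second-order force.} now seen as limits of a solution valid at all radii.

\subsection{The hereditary force}
The force on the charge is determined by $\partial_\mu\varphi$ at bounded $r$. There, any part of the kernel that is $\Os(s^{-3+})$ can be evaluated on the snapshot. Acting on $S_2$, this costs $\sum_j\e^{0-}\mu_jj^{-3+}\lesssim\e^{1-}$, by Eq.~\eqref{dS}. Acting on $\ddot S_1$, after two integrations by parts, it costs $\sum_j\e j^2\mu_jj^{-5+}\lesssim\e^{2-}$. The instantaneous $\dot Q$ term in Eq.~\eqref{phi-infty} can be treated likewise.

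We may therefore replace $\mathcal K$ by $\chi(s)K_{\rm near}$, at the price of redefining the local terms. A time derivative of $\int\chi K_{\rm near}ds$ becomes an $s$ derivative of the kernel. Up to $\Os(s^{-3+})$, the kernel of the gradient is thus $s^{-2}(A_0\partial_\mu X^0-A_i\partial_\mu X^i)$. With $l_I=(1,-n_i)$, the only nonlocal term larger than $\e^{3-}$ in $\partial_\mu\varphi$ is
\beq\label{force}
\mathcal B_I\,\partial_\mu X^I,\qquad
\mathcal B_I=\int_0^\infty\!\frac{\chi(s)}{s^2}\left[2\e^2\av{\dot\Phi^2l_I}+4M\e\,\ddot Q\,\delta_I^0\right]_{\tau-s}ds .
\eeq
The first term in brackets is proportional to the flux of four-momentum. The second is the linear tail.

Define $P_I(\psi,J)$ as the snapshot value of $2\langle\dot\Phi^2l_I\rangle$ at $\tau=0$. By Eq.~\eqref{dPhi}, the exact value at any time differs from $P_I$, evaluated on the state at that time, by at most $\e^{1-}$. The function $P_I$ is smooth in $\psi$. It is Lipschitz in $J$, because $\partial_J\breve\rho_0=\O(\ta)$ is summable against the decay in Eq.~\eqref{news}. Subtracting the snapshot value from $\mathcal B_I$ therefore leaves, up to $\e^{3-}$,
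\beq\label{difference}
\e^2\!\int_0^\infty\!\frac{\chi}{s^2}\left[P_I(\psi(-s),J(-s))-P_I(\psi-\Omega s,J)\right]ds
+4M\e\!\int_0^\infty\!\left(\frac{\chi}{s^2}\right)''\left[Q-\breve Q_0-\e\breve Q_1\right]_{-s}ds,
\eeq
where $\breve Q_n$ is the charge of $\breve\rho_n$.

Now set $s=\sigma/\sqrt\e$. The two brackets are bounded by constants times $\min(1,\sigma^2)$ and $\min(\sigma^2,\sigma^4)$. Both terms are then $\e^{5/2}$ times integrals dominated by $\min(1,\sigma^{-2})$. Hence there are bounded, $\e$-independent functions $E_{n\mu}$ such that
\beq\label{local-force}
\left|\partial_\mu\varphi-\e E_{1\mu}(\psi,J,x)-\e^2E_{2\mu}(\psi,J,x)\right|\lesssim\e^{5/2}
\eeq
at bounded $r$, at all times. Through second order, the force is a function on phase space, even on resonance.

\subsection{Passage through a resonance}
The exponent in Eq.~\eqref{local-force} cannot be improved. Fix a point $(\psi,J)$, and for each $\e$ take an inspiral that passes through it at $\tau=0$. Expand functions on the torus as $P_I=\sum_kP_{Ik}e^{-ik\cdot\psi}$, and similarly for $Q$ and $F$.

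Consider the dephasing $\psi(-s)-\psi+\Omega s$ and the rescaled drift $\e^{-1/2}[J(-s)-J]$ as functions of $\sigma$. By Eq.~\eqref{orbit}, they are uniformly Lipschitz on bounded intervals, so they have convergent subsequences. In the integral form of Eq.~\eqref{orbit}, the Riemann--Lebesgue lemma removes all harmonics with $k\cdot\Omega\neq0$. Any limit $\vartheta(\sigma)$ of the dephasing therefore satisfies the familiar pendulum-type equation of a resonance~\cite{FH12},
\beq\label{pendulum}
\vartheta''=\sum_{k\cdot\Omega=0}e^{-ik\cdot(\psi+\vartheta)}F_k\cdot\partial_J\Omega,\qquad\vartheta(0)=\vartheta'(0)=0 .
\eeq
Its solution is unique, so the dephasing converges to it. The same averaging gives $\e\breve\psi(-s)\to\sigma^2\vartheta''(0)/2$ and $\e\breve J(-s)\to0$.

Insert these limits into Eq.~\eqref{difference}, harmonic by harmonic. The Fourier coefficients decay rapidly, and the integrands are dominated as above. Each nonresonant harmonic carries a factor $e^{ik\cdot\Omega\sigma/\sqrt\e}$ and drops out. Dominated convergence gives
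\beq\label{half}
\partial_\mu\varphi=\e E_{1\mu}+\e^2E_{2\mu}+\e^{5/2}\,\mathcal C_I\,\partial_\mu X^I+o(\e^{5/2}),
\eeq
where
\beq\label{CI}
\mathcal C_I=\sum_{k\cdot\Omega=0}e^{-ik\cdot\psi}\int_0^\infty\!\left[P_{Ik}\frac{e^{-ik\cdot\vartheta}-1}{\sigma^2}
+24M\delta_I^0\,Q_k\frac{e^{-ik\cdot\vartheta}-1+\tfrac i2\sigma^2k\cdot\vartheta''(0)}{\sigma^4}\right]d\sigma .
\eeq
On a nonresonant torus only $k=0$ appears, and $\mathcal C_I=0$.

If $F$ has no resonant harmonics other than its average $F_0$, then $ik\cdot\vartheta=b_k\sigma^2$, with $b_k=\tfrac i2F_0\cdot\partial_J(k\cdot\Omega)$. The integrals reduce to Gamma functions, and
\beq\label{closed}
\mathcal C_I=\sum_{k\cdot\Omega=0}e^{-ik\cdot\psi}\sqrt{\pi b_k}\left(16Mb_kQ_k\delta_I^0-P_{Ik}\right),
\eeq
with the principal branch of the square root.

A simple example shows that this need not vanish. Take $M=0$ and $\varrho=\varrho_*(r)(\cos\psi^1+\cos\psi^2)$, and let $\Omega^1-\Omega^2$ pass through zero at the constant rate $\e\kappa>0$. At the crossing, the snapshot has $\dot\Phi={\rm Re}[z(e^{-i\psi^1}+e^{-i\psi^2})]$, with $z\neq0$ for generic $\varrho_*$. Then $P_{0k}=|z|^2$ for $k=\pm(1,-1)$, and
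\beq
\mathcal C_0=-|z|^2\sqrt{2\pi\kappa}\,\cos(\psi^1-\psi^2-\pi/4).
\eeq

Half-integer powers of $\e$ are well known in the \emph{solutions} of Eq.~\eqref{orbit} at resonances~\cite{FH12}. The term in Eq.~\eqref{half} is different: it appears in the force at a fixed point of phase space, and it does not require $F$ to resonate. For an eccentric equatorial orbit, for example, axisymmetry makes $F$, $Q$, and $P_0$ independent of the azimuthal angle. Equation~\eqref{closed} then applies, and $\mathcal C_0=0$. But the momentum flux contains the azimuthal harmonics $\pm1$, so $\mathcal C_i$ receives a contribution whenever $\Omega_\phi$ is an integer multiple of $\Omega_r$. These are the resonances at which van de Meent found an enhanced gravitational recoil~\cite{vdM14}.

\section{Implications for gravity}\label{gravity}
In this model, the dependence on the past is confined through second order to a single explicit integral over asymptotic data. Once that integral is removed, the multiscale expansion is uniform in time, radius, and orbital parameters. No separate expansion is needed at the horizon, at null infinity, or at a resonance.

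Three restrictions should be kept in mind. First, the charge is smooth. For a point charge, punctures alter the sources only in a bounded region, so the argument would apply to the residual fields if the effective sources were sufficiently smooth and obeyed the same snapshot bounds. I have not constructed such punctures. Second, the orbit is prescribed. Equation~\eqref{main} gives the field in terms of the true orbital state, and it says nothing about errors made in evolving that state or about existence for the coupled system. Third, the history is arbitrarily long but is spent in a bounded region; I have not treated an inspiral from infinite separation.

Nothing above is a theorem about gravity. In the Lorenz gauge, the leading far-zone source of each Cartesian component has the form $A/r^2$, with $A$ proportional to the energy flux per unit solid angle~\cite{Cunningham24}. I therefore expect resonant harmonics to require the same treatment as quasistationary ones. In the Bondi--Sachs approach~\cite{SPM26}, the supertranslation that carries the memory should correspondingly vary on the timescale $\e^{-1/2}$ during a resonance. On the other hand, the gravitational analogue of Eq.~\eqref{half} may well be pure gauge.

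The main obstacle to a gravitational proof is at zero frequency. Properties (i) and (ii) rest on the absence of decaying stationary solutions of the scalar equation. The linearized Einstein equation has such solutions, including changes in the black hole's mass and spin, and the flux through the horizon drives them. They would have to be promoted to slow variables, as in Ref.~\cite{MP21}, before an estimate like Eq.~\eqref{G-bound} could hold.

\appendix

\section{Decay for slowly decaying sources}\label{decay}
Here I prove estimate (iii). Translate time so that $S$ and $E=\Ret S$ vanish for $\tau\leq1$, which allows us to replace $\ta$ by $\tau$. I first obtain a crude bound on all derivatives and then improve it iteratively.

\subsection{A crude bound}
Suppose $S'=\Os(\tau^pr^{-2-\nu})$, with $p\geq0$ and $\nu>0$. The field
\beq
E'=\frac{\chi(r)}{2r}\int_1^\tau\!d\tau'\!\int_r^\infty\!r'S'\,dr'=\Os(\tau^{p+1}r^{-1-\nu})
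\eeq
satisfies $-2r^{-1}\partial_\tau\partial_r(rE')=S'$ for $r\geq2$. By Eq.~\eqref{split}, $S'-\Box E'=\Os(\tau^{p+1}r^{-3-\nu})$.

Starting from $S=\Os(r^{-2-\alpha})$, two such subtractions leave a source $\Os(\tau^2r^{-4-\alpha})$. Dividing this into pulses and summing (ii) shows that its field is $\O(\tau^2/r)$. Each time derivative gains a further factor $1/\tau$. To see this, split the source smoothly into parts supported before $\tau/2$ and after $\tau/4$. For the early part, the gain is contained in (ii). For the late part, move the derivatives onto the source. Hence
\beq\label{crude}
E=\Os(\tau^2/r).
\eeq

From now on, pointwise bounds suffice. On unit boxes in the coordinates $(\ln\tau,\ln r,n^i)$, we have the interpolation inequality $\|E\|_{C^j}\lesssim\|E\|_{C^0}^{1-j/l}\|E\|_{C^l}^{j/l}$ for any $l>j$. Suppose $|E|\lesssim m$, where $m$ is $\tau^{-p}/r$ or $\tau^{-p}/(\tau+r)$. The ratio of $\tau^2/r$ to $m$ is at most a power of $\tau$. Taking $l$ large, Eq.~\eqref{crude} then implies $E=\Os(\tau^{0+}m)$.

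\subsection{Improvement in the far zone}
Assume that
\beq\label{induction}
E=\Os[\tau^{-p}(\tau+r)^{-1}].
\eeq
By Eq.~\eqref{crude}, this holds for $p=-3$. Equation~\eqref{split} gives
\beq
\left|\Box_\eta[\chi(r)E]\right|\lesssim r^{-2}\tau^{-1}(\tau+r)^{-\alpha}+r^{-3}\tau^{-p}(\tau+r)^{-1},
\eeq
with support in $r\geq1$ and $\tau\geq1$. Apply Eq.~\eqref{flat-bound}, dropping the upper limit on $r'$.

Delays $s\geq\tau/2$ have $r'\geq\tau/4$. They contribute at most a constant times
\beq
\tau^{-\alpha}\int_1^\tau\frac{d\tau'}{\tau'}+\tau^{-2}\int_1^\tau\tau'^{-p}\,d\tau' .
\eeq
For $s\leq\tau/2$, the source time is comparable to $\tau$, and at fixed $r'$ the delay ranges over an interval of length at most $\min(2r',\tau)$. These delays contribute at most a constant times
\beq
\int_1^\infty\!\min(r',\tau)\left[\frac{\tau^{-1}}{r'(\tau+r')^\alpha}+\frac{\tau^{-p}}{r'^2(\tau+r')}\right]dr'
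\lesssim\tau^{-\alpha}+\tau^{-p-1+}.
\eeq
For $r\leq2$, Eq.~\eqref{induction} already gives $|E|\lesssim\tau^{-p-1}$. Since $\alpha<2$, we conclude that at all radii,
\beq\label{far}
E=\Os(\tau^{-q+}/r),\qquad q=\min(\alpha,p+1).
\eeq

\subsection{Improvement in the near zone}
At fixed $\tau$, let $w=[1-\chi(r/\tau)]E$, which is supported in $r\leq2\tau$. It satisfies
\beq
L_0w=[1-\chi(r/\tau)]\,(S-L_1\dot E-L_2\ddot E)-[L_0,\chi(r/\tau)]E .
\eeq
The operator $L_1$ gains one power of $1/r$, and $L_2$ gains four. The commutator gains two and is supported where $r\sim\tau$. By Eq.~\eqref{far}, the right-hand side is therefore $\O(r^{-2}\tau^{-1-q+})$. Since $r\leq2\tau$, it is also $\O(r^{-2-\gamma}\tau^{-1-q+2\gamma})$ for any small $\gamma>0$. Property (i) now gives $|w|\lesssim\tau^{-1-q+}$.

Using this bound for $r\leq\tau$ and Eq.~\eqref{far} for $r\geq\tau$, we obtain $E=\Os[\tau^{-q+}(\tau+r)^{-1}]$. Thus $p$ in Eq.~\eqref{induction} can be raised to any number below $\min(\alpha,p+1)$. Finitely many repetitions establish (iii).

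\section{Large-$r$ behavior at first order}\label{large-r}

\subsection{The static fields}
I use the standard multipole expansion of a decaying solution to the flat Poisson equation. A source term $r^{-j-2}Y_{\ell m}$ produces a term $r^{-j}Y_{\ell m}$, with one additional power of $\ln r$ exactly when $\ell=j-1$. A remainder $\O(r^{-p-2})$, with $p$ not an integer, produces harmonic multipoles plus $\O(r^{-p})$. Since $L_0-\nabla^2=r^{-3}D^2$, this rule can be applied repeatedly to Eq.~\eqref{static}, starting from the bound in (i).

Outside the charge, $w_0$ is annihilated by the stationary part of Eq.~\eqref{Kerr-box}, which does not couple spherical harmonics. Its $\ell$th multipole begins at order $r^{-\ell-1}$, so no logarithms arise. Integrating the monopole equation outward from the horizon, where $\Delta=0$, gives $\Delta\partial_r\av{w_0}=-Q$ beyond the charge. Hence
\begin{align}
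w_0&=\frac Qr+\frac{MQ+d_in^i}{r^2}+\frac{e_1(n)}{r^3}+\O(r^{-4+}),\\
L_1w_0&=\frac{2(MQ+d_in^i)}{r^3}+\frac{e_2(n)}{r^4}+\O(r^{-5+}),
\end{align}
for some $d_i$ and smooth $e_1$, $e_2$, all linear in $\rho$. Solving for $w_1$ gives
\beq
w_1=\frac{2MQ\ln r+d_0+d_in^i}{r}+\frac{e_3(n)+e_4(n)\ln r}{r^2}+\O(r^{-3+}).
\eeq
There is no $\ln^2r$ term, because the only logarithmic source at order $r^{-4}$ comes from $V$ acting on the monopole. That source also fixes $\av{e_4}=2M^2Q$. Finally, Eq.~\eqref{split} implies
\beq
S_1=\frac2r\partial_r(rw_1)+\O(r^{-4+})=\frac{4MQ}{r^2}+\frac{2(e_4-e_3-e_4\ln r)}{r^3}+\O(r^{-4+}),
\eeq
which establishes Eq.~\eqref{S1-coeffs}.

\subsection{The radiation from a pulse}
Let $\rho$ be a pulse, so that (ii) applies to $\varphi_1$. For $r\geq\ta$, and outside the charge, the wave equation reads
\beq\label{transport}
2\partial_\tau\partial_r(r\varphi_1)=\partial_r^2(r\varphi_1)+r^{-2}\nabla_S^2(r\varphi_1)+\Os(r^{-3}\ta^{-2}).
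\eeq
The right-hand side is $\Os(r^{-2}\ta^{-2})$. Integrate backward in time from $\ta=r$, where $\partial_r(r\varphi_1)=\O(r^{-3})$. This gives $\partial_r(r\varphi_1)=\Os(r^{-2}\ta^{-1})$, and hence $r\varphi_1=\Phi+\Os(r^{-1}\ta^{-1})$, with $\Phi=\Os(\ta^{-2})$. Substituting back into Eq.~\eqref{transport} and integrating inward from infinity, we find
\beq
r\dot\varphi_1=\dot\Phi-\frac{\nabla_S^2\Phi}{2r}+\Os(r^{-2}\ta^{-1}).
\eeq
This proves the bounds in Eq.~\eqref{news} on $\dot\Phi$ and, for $r\geq\ta$, on $N$.

To bound $\nabla_S^2\Phi$, use Eqs.~\eqref{G1} and \eqref{G1-bound}. Because $A=4MQ$ is independent of angle, $K_0$ and $K_1$ are spherically symmetric. The remaining far-zone kernels, $K_2$ and $K_3$, are $\Os[s^{-1+}(s+r)^{-1}]$, and they are differentiated twice in time. Hence $\nabla_S^2\Phi=\Os(\ta^{-3+})$. For $r\leq\ta$, each of $\dot\varphi_1$, $\dot\Phi/r$, and $\nabla_S^2\Phi/r^2$ is then $\Os(r^{-1}\ta^{-3+})$, which completes the bound on $N$.

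\begin{thebibliography}{99}
\bibitem{HF08} T. Hinderer and \'E. \'E. Flanagan, Phys. Rev. D \textbf{78}, 064028 (2008).
\bibitem{Pound15} A. Pound, Phys. Rev. D \textbf{92}, 104047 (2015), arXiv:1510.05172.
\bibitem{MP21} J. Miller and A. Pound, Phys. Rev. D \textbf{103}, 064048 (2021), arXiv:2006.11263.
\bibitem{MP25} J. Mathews and A. Pound, arXiv:2501.01413.
\bibitem{Lewis25} J. Lewis, T. Kakehi, A. Pound, and T. Tanaka, arXiv:2507.08081.
\bibitem{PWWM20} A. Pound, B. Wardell, N. Warburton, and J. Miller, Phys. Rev. Lett. \textbf{124}, 021101 (2020), arXiv:1908.07419.
\bibitem{Wardell23} B. Wardell \emph{et al.}, Phys. Rev. Lett. \textbf{130}, 241402 (2023).
\bibitem{BD86} L. Blanchet and T. Damour, Phil. Trans. R. Soc. Lond. A \textbf{320}, 379 (1986).
\bibitem{BD88} L. Blanchet and T. Damour, Phys. Rev. D \textbf{37}, 1410 (1988).
\bibitem{Cunningham24} K. Cunningham, C. Kavanagh, A. Pound, D. Trestini, N. Warburton, and J. Neef, arXiv:2410.23950.
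\bibitem{SPM26} A. Spiers, A. Pound, and J. Moxon, arXiv:2606.24816.
\bibitem{Leather26a} B. Leather, A. Spiers, A. Pound, S. D. Upton, B. Wardell, L. Durkan, and N. Warburton, arXiv:2609.08995.
\bibitem{Leather26b} B. Leather \emph{et al.}, arXiv:2611.03888.
\bibitem{BFH26} F. M. Blanco, \'E. \'E. Flanagan, and A. I. Harte, arXiv:2605.14958.
\bibitem{FH12} \'E. \'E. Flanagan and T. Hinderer, Phys. Rev. Lett. \textbf{109}, 071102 (2012), arXiv:1009.4923.
\bibitem{RH14} U. Ruangsri and S. A. Hughes, arXiv:1307.6483.
\bibitem{Hintz22} P. Hintz, Commun. Math. Phys. \textbf{389}, 491 (2022), arXiv:2004.01664.
\bibitem{MTT12} J. Metcalfe, D. Tataru, and M. Tohaneanu, Adv. Math. \textbf{230}, 995 (2012), arXiv:1104.5437.
\bibitem{LO24} J. Luk and S.-J. Oh, arXiv:2404.02220.
\bibitem{WW96} C. M. Will and A. G. Wiseman, Phys. Rev. D \textbf{54}, 4813 (1996).
\bibitem{LS23} H. Lindblad and V. Schlue, arXiv:2303.10569.
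\bibitem{LW26} S. Ling and S. S. C. Wong, arXiv:2603.20379.
\bibitem{LX24} S. Looi and H. Xiong, arXiv:2407.08997.
\bibitem{GW08} S. E. Gralla and R. M. Wald, Class. Quantum Grav. \textbf{25}, 205009 (2008).
\bibitem{CS97} G. B. Cook and M. A. Scheel, Phys. Rev. D \textbf{56}, 4775 (1997).
\bibitem{AAG19} Y. Angelopoulos, S. Aretakis, and D. Gajic, J. Hyperbolic Differ. Equ. \textbf{16}, 1 (2019).
\bibitem{Casals26} M. Casals, C. Kavanagh, J. Neef, and A. Ottewill, arXiv:2607.12151.
\bibitem{vdM14} M. van de Meent, Phys. Rev. D \textbf{90}, 044027 (2014).
\end{thebibliography}

\end{document}
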